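# A short proof of the optimal normal approximation for subgraph counts in exponential random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Lu proved that subgraph counts in subcritical exponential random graphs are normal up to an error $O(1/n)$, with a matching variance estimate and a sharp comparison with the edge count. We give a short self-contained proof, valid on a larger parameter set. Two devices replace most of the original argument. First, we trap the Glauber dynamics between two Erdős–Rényi processes whose densities solve an ordinary differential equation. This gives a uniform Poincaré inequality for coefficients of either sign. Second, all the moment estimates become instances of one property that is preserved by smooth functions. We quote only McDiarmid's inequality and the standard bounds for Stein's equation.

## 1. The theorem

Let $I$ be the set of the $N=\binom n2$ pairs in $[n]$, and identify graphs on $[n]$ with points $y\in\{0,1\}^I$. For a simple graph $G$ with $v_G$ vertices and $e_G$ edges, put
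$$\operatorname{inj}(G,y)=\sum_{\iota}\prod_{s\in E(G)}y_{\iota(s)},$$
where $\iota$ runs over the injections of the vertex set of $G$ into $[n]$.

Fix simple graphs $H_1,\dots,H_k$, where $H_\ell$ has $v_\ell$ vertices and $e_\ell\ge1$ edges. Repetitions are allowed. For $\beta\in\mathbb R^k$, the exponential random graph $Y$ has law
$$\mathbb P(Y=y)\propto e^{T(y)},\qquad T(y)=\sum_\ell\beta_\ell\, n^{2-v_\ell}\operatorname{inj}(H_\ell,y).$$
Put
$$\Psi(x)=\frac{e^x}{1+e^x},\qquad \Lambda(u)=2\sum_\ell\beta_\ell e_\ell u^{e_\ell-1},\qquad \varphi=\Psi\circ\Lambda .$$

Suppose that $\varphi$ has a unique fixed point $p$ in $[0,1]$ and that $\rho:=1-\varphi'(p)>0$. For any simple graph $H$ with at least one edge, define
$$\sigma^2=\frac{Np(1-p)}{\rho},\qquad 
V=\frac{\operatorname{inj}(H,Y)-\mathbb E\operatorname{inj}(H,Y)}{2e_Hp^{e_H-1}n^{v_H-2}\,\sigma},\qquad 
W=\frac1\sigma\sum_{i\in I}(Y_i-\mathbb EY_i).$$
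Thus $W$ is the case $H=K_2$ of $V$.

Liu, Liu and Lu [LLL] take $H_1=K_2$ and consider two regions.

- The *ferromagnetic subcritical region* $\mathcal S_+$: here $\beta_\ell>0$ for $\ell\ge2$, the fixed point $p$ is unique, and $\varphi'(p)<1$.
- The *Dobrushin region* $\mathcal D$: here $\frac12\sum_\ell|\beta_\ell|e_\ell(e_\ell-1)<1$.

They also treat small signed perturbations of $\mathcal S_+$. We cover all three cases with one condition. Define $\Lambda_\pm$ like $\Lambda$, with $\max(\pm\beta_\ell,0)$ in place of $\beta_\ell$. These functions are nondecreasing on $[0,1]$, and $\Lambda=\Lambda_+-\Lambda_-$. On $[0,1]^2$ put
$$\Gamma(a,b)=\Big(\Psi\big(\Lambda_+(a)-\Lambda_-(b)\big),\ \Psi\big(\Lambda_+(b)-\Lambda_-(a)\big)\Big).$$
The map $\varphi$ always has a fixed point $u\in(0,1)$, and each such $u$ gives a fixed point $(u,u)$ of $\Gamma$.

**Definition.** The region $\mathcal U$ consists of those $\beta$ for which $\Gamma$ has exactly one fixed point, necessarily of the form $(p,p)$, and
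$$\lambda:=p(1-p)\big(\Lambda_+'(p)+\Lambda_-'(p)\big)<1 .$$

On $\mathcal U$, the number $p$ is the unique fixed point of $\varphi$, and $\rho=1-p(1-p)\Lambda'(p)\ge1-\lambda>0$.

Let $Z$ be standard normal, and let $d_{\rm K}$ and $d_{\rm W}$ be the Kolmogorov and Wasserstein distances.

**Theorem 1.** *Let $\mathcal B\subset\mathcal U$ be compact, and let $H$ be a simple graph with at least one edge. There is a constant $C$ such that the following hold for all $\beta\in\mathcal B$ and $n\ge2$.*

*(i) If $f$ is $1$-Lipschitz and $\psi$ has a $1$-Lipschitz derivative, then*
$$\mathbb E(V-W)^2\le\frac Cn,\qquad \big|\mathbb E[(V-W)f(W)]\big|\le\frac Cn,\qquad \big|\mathbb E\psi(V)-\mathbb E\psi(W)\big|\le \frac Cn .$$
*In particular, $|\operatorname{Cov}(V-W,W)|\le C/n$.*

*(ii)* $\ d_{\rm K}(V,Z)+d_{\rm W}(V,Z)+|\operatorname{Var}V-1|\le C/n.$

*If $n\ge v_H$, then $V$ and $W$ have positive variances, and the same bounds hold after each is divided by its standard deviation.*

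**Lemma 2.** *(a) $\mathcal S_+\cup\mathcal D\subset\mathcal U$.*

*(b) The set $\mathcal U$ is open, and $p$ is continuous on it.*

*(c) For every compact $\mathcal B\subset\mathcal U$ there is $\eta>0$, depending only on $\mathcal B$ and $H_1,\dots,H_k$, with the following property. For all graphs $J_1,\dots,J_m$, each with at least one edge, the set*
$$\Big\{(\beta,h):\ \beta\in\mathcal B,\ \sum_{\ell=1}^m e_{J_\ell}^2|h_\ell|\le2\eta\Big\}$$
*is a compact subset of the region $\mathcal U$ of the list $H_1,\dots,H_k,J_1,\dots,J_m$.*

Theorem 1 and Lemma 2 together contain Theorems 2.1, 2.2 and 2.3 of [LLL] in full. The order $1/n$ of the two distances is optimal for the edge count, which lives on a lattice of span $1/\sigma\asymp1/n$ [LLL].

## 2. Earlier work and what is new

On $\mathcal S_+$, Bhamidi, Bresler and Sly [BBS] proved rapid mixing of the Glauber dynamics, and Ganguly and Nam [GN] built on this to prove a Poincaré inequality. Signed models under Dobrushin conditions were studied in [RR, SS].

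Fang, Liu, Shao and Zhao [FLSZ] proved normal approximation on $\mathcal S_+$ at rate $n^{-1/4}$, and at rate $n^{-1/2}$ for the edge count on $\mathcal S_+\cap\mathcal D$. Winstein [W] obtained $n^{-1/2+\varepsilon}$, with results also in the supercritical regime. The estimate $\mathbb EY_i=p+O(1/n)$ on $\mathcal S_+$ is due to [FLSW].

The rate $1/n$ and the expected-product bound in (i) are due to [LLL], and theirs is the only earlier proof that I know. Miao and Zhao [MZ], who study critical models through conditional cumulant estimates, remark that the rate $1/n$ holds for the edge count in the noncritical single-phase ferromagnetic regime.

The contribution here is the simpler proof, together with the extension to $\mathcal U$. The table shows what is removed.

| In [LLL] | Here |
|---|---|
| Two contraction arguments. The ferromagnetic one quotes the burn-in theorem of [BBS, GN], makes it uniform by a cover with parameter boxes, and then compares with two further interacting chains (Lemmas A.2, A.3). | One comparison with independent edges. No burn-in theorem is used (Section 5). |
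| A covariance inequality in addition to the Poincaré inequality (Lemma A.1, used in A.4 and A.7). | Not needed. |
| Third differences of $T$, and separate estimates for a remainder, a kernel and a weighted sum, first for edges and then for $H$ (Lemmas A.6–A.8, 3.2, 3.3). | One closure rule and the symmetry of the second differences of $T$ (Section 6). |
| A weighted concentration inequality for $d_{\rm K}$ (Lemma 3.5). | A shift of the threshold. |
| Separate transfer arguments for isolated vertices and for true variances. | Both are cases of the same proposition. |

I keep two things from [LLL]: the integration by parts formula (1), and the idea of applying Stein's equation to the remainder term, which they credit to Fang and Liu [FL]. Both are proved below. I do not revisit the likelihood and moderate deviation expansions that [LLL] deduce from their Theorems 2.1–2.3.

Some other ideas also have precedents. Bounding chains with crossed arguments, as in $\Gamma$, come from exact sampling [HN]. Bresler, Nagaraj and Nichani [BNN] sandwich the equilibrium ferromagnetic model between two Erdős–Rényi graphs. They deduce this from concentration of rooted counts, whereas here the sandwich is built directly from an arbitrary initial state. The passage from coupling to spectral gap is classical [LP], and the threshold shift is familiar from bounded couplings in Stein's method [CGS].

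**The two quoted results.**

*McDiarmid's inequality* [M]. If $F$ is a function of independent variables, and changing the $j$th variable changes $F$ by at most $c_j$, then $\mathbb P(|F-\mathbb EF|\ge x)\le2\exp(-2x^2/\sum_jc_j^2)$.

*Stein's equation* [CGS, Lemmas 2.3 and 2.4]. The equation
$$g'(x)-xg(x)=f(x)-\mathbb Ef(Z)\tag{S}$$
has a solution $g$ with the following properties. If $f$ is $1$-Lipschitz, then $|g|\le2$, $|g'|\le2$ and $g'$ is $2$-Lipschitz. If $f=\mathbf 1_{(-\infty,z]}$, then $g$ is $1$-Lipschitz, $|g(x)|\le1$, $|xg(x)|\le1$, and (S) holds for $x\ne z$.

## 3. Proof of Lemma 2

(a) On $\mathcal S_+$ the function $\Lambda_-$ is constant, so $\Gamma(a,b)=(\varphi(a),\varphi(b))$ and $\lambda=\varphi'(p)$. Hence $\mathcal S_+\subset\mathcal U$.

In general, the absolute row sums of the Jacobian of $\Gamma$ equal $\lambda$ at a fixed point $(p,p)$. Since $\Psi'\le\frac14$, they are everywhere at most $\frac12\sum_\ell|\beta_\ell|e_\ell(e_\ell-1)$. So on $\mathcal D$ the map $\Gamma$ is a contraction in the maximum norm, and $\lambda<1$.

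(b), (c) The condition defining $\mathcal U$ involves only the pair $(\Lambda_+,\Lambda_-)$, and it makes sense for any pair of nondecreasing $C^1$ functions on $[0,1]$. We show that it is open in the $C^1$ norm.

Take a pair that satisfies it. Let $Q$ be a small open square about $(p,p)$ on which the row sums are at most $(1+\lambda)/2$. Off $Q$, the quantity $|\Gamma(x)-x|$ is bounded away from zero. After a small $C^1$ perturbation, there is still no fixed point off $Q$, and the row sums on $Q$ are still bounded by a constant less than $1$. So the perturbed map has exactly one fixed point, this point lies in $Q$, and $\lambda<1$ there. As $Q$ can be arbitrarily small, (b) follows.

The pairs coming from $\mathcal B$ form a compact set, so all pairs within some fixed $C^1$ distance of them satisfy the condition. Adding the terms $h_\ell$ changes $\Lambda_\pm$ and $\Lambda_\pm'$ by at most $2\sum_\ell e_{J_\ell}^2|h_\ell|$. This gives (c). ∎

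**Example.** Suppose that $u(1-u)(\Lambda_+'+\Lambda_-')(u)<1$ on $[0,1]$. Then $\Psi^{-1}-\Lambda_+-\Lambda_-$ and $\Psi^{-1}-\Lambda$ are strictly increasing. At a fixed point $(a,b)$ of $\Gamma$, the first function takes the same value at $a$ and $b$, so $a=b$. The second function then vanishes at $a$, so the fixed point is unique and $\beta\in\mathcal U$. For the edge–triangle model this shows that $\mathcal U$ contains the strip $|\beta_2|<9/16$, while $\mathcal D$ is the strip $|\beta_2|<1/3$.

## 4. Notation and counting

Fix a compact $\mathcal B\subset\mathcal U$. Until the last paragraph of the proof, $n$ is large. Implied constants may depend on $\mathcal B$ and on the fixed graphs. They do not depend on $n$, on $\beta\in\mathcal B$, on pairs $i,j\in I$, on the configuration or on the test function. By Lemma 2(b), the numbers $p$, $1-p$ and $\rho$ are bounded away from zero, so $\sigma\asymp n$.

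For $F:\{0,1\}^I\to\mathbb R$, let $\Delta_iF$ be the value of $F$ with $y_i=1$ minus its value with $y_i=0$. We identify $F$ with the random variable $F(Y)$. For a family $x=(x_i)_{i\in I}$, write $\overline x=\frac1N\sum_ix_i$. Put
$$L_i=\Delta_iT,\qquad S_i=\sum_j\Delta_jL_i,\qquad q_i=\Psi(L_i),\qquad w_i=q_i(1-q_i)=\Psi'(L_i).$$
Note the symmetry $\Delta_jL_i=\Delta_iL_j$. Given the other coordinates, $Y_i$ is Bernoulli with mean $q_i$. Conditioning on them gives
$$\mathbb E[(Y_i-q_i)F]=\mathbb E[w_i\,\Delta_iF].\tag{1}$$

Let $G$ be a fixed graph, possibly with isolated vertices, and let $\iota$ be a uniformly random injection of its vertex set into $[n]$. For $s\in E(G)$, define the *density* and the *rooted densities*
$$\tau_G(y)=\mathbb E_\iota\prod_{s'\in E(G)}y_{\iota(s')},\qquad 
r_i^{G,s}(y)=\mathbb E_\iota\Big[\prod_{s'\ne s}y_{\iota(s')}\ \Big|\ \iota(s)=i\Big].$$
They lie in $[0,1]$, and $r_i^{G,s}$ does not depend on $y_i$. Let $G-s$ be $G$ with the edge $s$ deleted and all vertices kept. Since $\iota(s)$ is uniform on $I$, and distinct edges have distinct images,
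$$\overline{r^{G,s}}=\tau_{G-s},\qquad 
\overline{y\,r^{G,s}}=\tau_G,\qquad 
N\Delta_i\tau_G=\sum_sr_i^{G,s},\qquad 
\sum_j\Delta_jr_i^{G,s}=\sum_{s'\ne s}r_i^{G-s',s}.\tag{2}$$
Also $n^{2-v_G}\operatorname{inj}(G,\cdot)=c_GN\tau_G$, where $c_G=2+O(1/n)$ is deterministic. Hence
$$L_i=\sum_\ell\beta_\ell c_{H_\ell}\sum_sr_i^{H_\ell,s},\qquad 
S_i=\sum_\ell\beta_\ell c_{H_\ell}\sum_s\sum_{s'\ne s}r_i^{H_\ell-s',s}.\tag{3}$$
Define $L_i^\pm$ and $S_i^\pm$ in the same way, with $\max(\pm\beta_\ell,0)$ in place of $\beta_\ell$. They are multilinear polynomials with nonnegative coefficients.

Finally,
$$0\le\Delta_jr_i^{G,s}\le\sum_{s'\neq s}\mathbb P\big(\iota(s')=j\mid\iota(s)=i\big).$$
The right side sums over $j$ to $e_G-1$. It is $O(1/n)$ for each $j$, because $s'$ has an endpoint outside $s$, whose image is uniform on $n-2$ vertices. So if $F$ is any of $r_i^{G,s}$, $L_i$, $L_i^\pm$, $S_i^\pm$, $q_i$, then
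$$\sum_j\|\Delta_jF\|_\infty=O(1),\qquad \sum_j\|\Delta_jF\|_\infty^2=O(1/n).\tag{4}$$

## 5. A Poincaré inequality from an Erdős–Rényi sandwich

**Proposition 3.** *There is $C$ such that, for all large $n$, all $\beta\in\mathcal B$ and all $F$,*
$$\operatorname{Var}F\le C\sum_i\mathbb E(\Delta_iF)^2 .$$

*Proof.* By compactness, it suffices to treat all $\beta\in\mathcal B$ near a fixed $\beta^0\in\mathcal B$. In this proof $\Lambda_\pm,\Gamma,p,\lambda$ belong to $\beta^0$, while $L_i,S_i,q_i$ and their variants belong to $\beta$. Put $\kappa=(1-\lambda)/3$.

**Step 1: two densities.** Take $\varepsilon>0$ so small that $\Gamma$ has values in $(\varepsilon,1-\varepsilon)^2$. Let $a(t),b(t)$ solve
$$a'=a_*-a,\quad b'=b_*-b,\quad a(0)=0,\quad b(0)=1,\qquad\text{where } (a_*,b_*)=\Gamma(a,b)+(-\varepsilon,\varepsilon).\tag{5}$$
The solution stays in $[0,1]^2$. At time $0$ we have $a'>0>b'$. As long as this holds, $a_*$ is nondecreasing and $b_*$ is nonincreasing, so $a''\ge-a'$ and $b''\le-b'$. Hence neither derivative ever reaches zero.

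Being monotone, $(a,b)$ converges to an equilibrium $x_\varepsilon$ of (5), and $(a_*,b_*)$ has the same limit. Since $\Gamma(x_\varepsilon)-x_\varepsilon=(\varepsilon,-\varepsilon)$, uniqueness of the fixed point gives $x_\varepsilon\to(p,p)$ as $\varepsilon\to0$. We can therefore fix $\varepsilon$, and then $t_0$, so that
$$u(1-u)\big(\Lambda_+'(b(t))+\Lambda_-'(b(t))+2\varepsilon\big)\le1-2\kappa
\qquad\text{for } t\ge t_0,\ \ a_*(t)\le u\le b_*(t).\tag{6}$$

**Step 2: the sandwich.** Give the pairs $i\in I$ independent Poisson clocks of rate one, and attach an independent uniform variable $\xi\in[0,1]$ to each ring. When clock $i$ rings at time $t$, update coordinate $i$ of three processes by
$$A_i\leftarrow\mathbf 1\{\xi\le a_*(t)\},\qquad X_i\leftarrow\mathbf 1\{\xi\le q_i(X)\},\qquad B_i\leftarrow\mathbf 1\{\xi\le b_*(t)\}.$$
Start $A$ from the empty graph, $B$ from the complete graph, and $X$ anywhere. Then $X$ is the Glauber dynamics. The coordinates of $A$ are independent, as are those of $B$. By (5), their laws at time $t$ are exactly $G(n,a(t))$ and $G(n,b(t))$.

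Call the pair $(A,B)$ *good* at time $t$ if, for every $i$ and both signs,
$$|L_i^\pm(A)-\Lambda_\pm(a)|\le\varepsilon,\qquad |L_i^\pm(B)-\Lambda_\pm(b)|\le\varepsilon,\qquad |S_i^\pm(B)-\Lambda_\pm'(b)|\le\varepsilon .$$
Under $G(n,u)$, the mean of $r_i^{G,s}$ is $u^{e_G-1}$. By (3), the means of $L_i^\pm$ and $S_i^\pm$ are therefore within $\varepsilon/2$ of $\Lambda_\pm(u)$ and $\Lambda_\pm'(u)$, for all $u\in[0,1]$, once $n$ is large and $\beta$ is near $\beta^0$. McDiarmid's inequality, (4) and a union bound show that at each time the pair is good with probability at least $1-e^{-cn}$. Here $c>0$ does not depend on $t$, $n$ or $\beta$.

Suppose that the pair is good and that $A\le y\le B$. Then
$$L_i^+(A)-L_i^-(B)\le L_i(y)\le L_i^+(B)-L_i^-(A).$$
Since $\Psi'\le\frac14$, it follows that
$$a_*\le q_i(y)\le b_*.\tag{7}$$
So the order $A\le X\le B$ survives every ring that finds the pair good. Rings arrive at rate $N$, independently of the past. Hence the probability that some ring in $[0,t]$ finds the pair not good is at most $Nte^{-cn}$.

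**Step 3: contraction.** Suppose that the pair is good at a time $t\ge t_0$, and let $y,z$ lie between $A$ and $B$. Change $y$ into $z$ one coordinate at a time. Every configuration on the way is at most $B$, so at each of them
$$\sum_i|\Delta_jL_i|=\sum_i|\Delta_iL_j|\le S_j^+(B)+S_j^-(B)\le\Lambda_+'(b)+\Lambda_-'(b)+2\varepsilon .$$
By (7), between $L_i(y)$ and $L_i(z)$ the derivative $\Psi'$ takes values $u(1-u)$ with $a_*\le u\le b_*$. Thus (6) gives
$$\sum_i|q_i(y)-q_i(z)|\le(1-2\kappa)\sum_j|y_j-z_j| .$$

Run two copies $X,\tilde X$ from arbitrary states, with the same clocks and uniform variables. Let $m(t)$ be the expected number of coordinates in which they differ at time $t$. An update at $i$ leaves a disagreement there with probability $|q_i(X)-q_i(\tilde X)|$. So for $t\ge t_0$,
$$m'(t)=-m(t)+\mathbb E\sum_i|q_i(X(t))-q_i(\tilde X(t))|\le-2\kappa\, m(t)+N(1+Nt)e^{-cn}.$$
At $t=\sqrt n$, for large $n$, this gives
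$$m(t)\le Ne^{-2\kappa(t-t_0)}+Nt(1+Nt)e^{-cn}\le e^{-\kappa t}.\tag{8}$$

**Step 4: the spectral gap.** The generator of $X$ is
$$\mathcal LF=\sum_i\big(\mathbb E[F\mid Y_j,\,j\ne i]-F\big).$$
It is self-adjoint for the law of $Y$, and $-\mathbb E[F\,\mathcal LF]=\sum_i\mathbb E[w_i(\Delta_iF)^2]$.

Suppose that $\mathcal LF=-\gamma F$ with $F$ nonconstant. Start $X$ at a maximum of $F$ and $\tilde X$ at a minimum. Then
$$e^{-\gamma t}(\max F-\min F)=\mathbb E\big[F(X(t))-F(\tilde X(t))\big]\le m(t)(\max F-\min F).$$
By (8), $\gamma\ge\kappa$. Expanding an arbitrary $F$ in eigenfunctions gives $\kappa\operatorname{Var}F\le\sum_i\mathbb E[w_i(\Delta_iF)^2]$. ∎

## 6. Flat families

Each quantity we need fluctuates by $O(n^{-1/2})$ at a single pair, but only by $O(n^{-1})$ after averaging over pairs. We give this property a name.

**Definition.** A family $x=(x_i)_{i\in I}$ of functions of $Y$ is *flat at* a deterministic number $c=O(1)$, written $x\simeq c$, if
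$$\|x_i\|_\infty=O(1),\qquad \mathbb E(x_i-c)^2=O(1/n),\qquad \mathbb E|\overline x-c|=O(1/n).$$

Bounded constant families are flat. Changing each $x_i$ pointwise by $O(1/n)$ does not affect the relation $x\simeq c$.

**Lemma 4.** *If $x^1\simeq c^1,\dots,x^d\simeq c^d$ and $g:\mathbb R^d\to\mathbb R$ is a fixed $C^2$ function, then $g(x^1,\dots,x^d)\simeq g(c^1,\dots,c^d)$. In particular, flatness is preserved by products and by linear combinations with bounded coefficients.*

*Proof.* Write $x_i$ and $c$ for the vectors. The first two conditions hold because $g$ is Lipschitz on bounded sets. For the third, average over $i$ the expansion
$$g(x_i)=g(c)+\nabla g(c)\cdot(x_i-c)+O(|x_i-c|^2).\qquad∎$$

**Lemma 5.** *For every fixed graph $G$ and every edge $s$ of $G$, we have $r^{G,s}\simeq p^{e_G-1}$.*

*Proof.* By Proposition 3 and (4), each of $r_i^{G,s}$, $L_i$ and $q_i$ has variance $O(1/n)$. By (2), the average $\overline{r^{G,s}}=\tau_{G-s}$ has differences $O(1/N)$, so its variance is $O(n^{-2})$. It remains to show that $\mathbb Er_i^{G,s}=p^{e_G-1}+O(1/n)$.

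The law of $Y$ is invariant under permutations of $[n]$, so the expectations below do not depend on $i$. Put $\tilde p=\mathbb EY_i=\mathbb Eq_i$. Use (2), then the fact that $r_i^{G,s}$ does not depend on $y_i$, and then Cauchy–Schwarz for the covariance:
$$\mathbb E\tau_G=\mathbb E[Y_i\,r_i^{G,s}]=\mathbb E[q_i\,r_i^{G,s}]=\tilde p\;\mathbb E\tau_{G-s}+O(1/n).$$
An edgeless graph has density $1$, so induction on $e_G$ gives $\mathbb E\tau_G=\tilde p^{\,e_G}+O(1/n)$. Hence $\mathbb Er_i^{G,s}=\mathbb E\tau_{G-s}=\tilde p^{\,e_G-1}+O(1/n)$. By (3), $\mathbb EL_i=\Lambda(\tilde p)+O(1/n)$. Taylor's formula now gives
$$\tilde p=\mathbb E\Psi(L_i)=\Psi(\mathbb EL_i)+O(\operatorname{Var}L_i)=\varphi(\tilde p)+O(1/n).$$

The function
$$(\beta,u)\longmapsto\frac{u-\varphi(u)}{u-p}=1-\int_0^1\varphi'\big(p+\theta(u-p)\big)\,d\theta,$$
with value $\rho$ at $u=p$, is continuous and has no zero on the compact set $\mathcal B\times[0,1]$. So it is bounded away from zero, and $\tilde p=p+O(1/n)$. ∎

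Lemmas 4 and 5, with (3), give
$$L\simeq\Lambda(p),\qquad S\simeq\Lambda'(p),\qquad w\simeq p(1-p),\qquad wS\simeq\varphi'(p)=1-\rho.\tag{9}$$

From here on, $X$ denotes a real function of $Y$. Call $X$ *edge-like* if $\mathbb EX=0$ and $(\sigma\Delta_iX)_{i\in I}\simeq1$. Define
$$U=\frac1{\rho\sigma}\sum_i(Y_i-q_i).$$

**Lemma 6.** *The variables $V$, $W$ and $U$ are edge-like.*

*Proof.* All three are centred, and $\sigma\Delta_iW=1$. By (2) and Lemma 5,
$$\sigma\Delta_iV=\frac{c_H}{2e_Hp^{e_H-1}}\sum_sr_i^{H,s}\ \simeq\ 1 .$$

For $U$, Taylor's formula at the current configuration gives $\Delta_iq_j=w_j\Delta_iL_j+O\big((\Delta_iL_j)^2\big)$. By the symmetry $\Delta_iL_j=\Delta_jL_i$ and (4),
$$\rho\sigma\Delta_iU=1-\sum_j\Delta_iq_j=1-x_i+O(1/n),\qquad\text{where } x_i=\sum_jw_j\,\Delta_jL_i .$$
We must show that $x\simeq1-\rho$. The family is bounded by (4). By Minkowski's inequality, (4) and (9),
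$$\|x_i-p(1-p)S_i\|_2\le\sum_j\|w_j-p(1-p)\|_2\,\|\Delta_jL_i\|_\infty=O(n^{-1/2}).$$
Since $p(1-p)S\simeq1-\rho$, this gives the second condition. For the third, the same symmetry gives the exact identity
$$\overline x=\frac1N\sum_jw_j\sum_i\Delta_iL_j=\overline{wS},$$
and $wS\simeq1-\rho$ by (9). ∎

## 7. Stein's method for edge-like variables

**Proposition 7.** *Let $X$ and $\tilde X$ be edge-like, and let $f$ be $1$-Lipschitz. Then each of*
$$\mathbb E(\tilde X-X)^2,\qquad \mathbb E[(\tilde X-X)f(X)],\qquad \mathbb EX^2-1,\qquad d_{\rm W}(X,Z)$$
*is $O(1/n)$. If $\Delta_iX\ge0$ for all $i$, then also $d_{\rm K}(X,Z)=O(1/n)$.*

*Proof.* Define the operator
$$\mathsf DF=\frac1{\rho\sigma}\sum_iw_i\,\Delta_iF=\frac{\overline{w\cdot\sigma\Delta F}}{p(1-p)} .$$
Its weights $w_i/(\rho\sigma)$ are positive and have sum $O(n)$. Summing (1) over $i$ gives
$$\mathbb E[UF]=\mathbb E[\mathsf DF].\tag{10}$$

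Put $R=\tilde X-X$. Then $\mathbb ER=0$ and $\sigma\Delta R\simeq0$. The differences of $X$, $U$ and $R$ are $O(1/n)$ pointwise, so $\mathsf DX$ and $\mathsf DU$ are bounded. Lemma 4, applied to products with $w$, gives
$$\mathbb E|\mathsf DX-1|+\mathbb E|\mathsf DU-1|+\mathbb E|\mathsf DR|=O(1/n).\tag{11}$$
By boundedness, also $\mathbb E(\mathsf DU-1)^2=O(1/n)$.

**The second moment of $R$.** By Proposition 3,
$$\mathbb ER^2\le C\sigma^{-2}\sum_i\mathbb E(\sigma\Delta_iR)^2=O(1/n).$$
This applies to any two edge-like variables, so also $\mathbb E(X-U)^2=O(1/n)$.

**The expected product.** Let $g$ solve (S). We have the product rule
$$\Delta_i(FG)=F\Delta_iG+G\Delta_iF+(1-2y_i)\Delta_iF\,\Delta_iG$$
and the expansion $\Delta_i\,g(U)=g'(U)\Delta_iU+O(n^{-2})$. Summing with the weights of $\mathsf D$ gives
$$\mathsf D\big(Rg(U)\big)=Rg'(U)\,\mathsf DU+g(U)\,\mathsf DR+O\Big(\frac{1+|R|}n\Big).$$
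Using $\mathbb ER=0$, (S), and (10) with $F=Rg(U)$, we obtain
$$\begin{aligned}
\mathbb E[Rf(U)]&=\mathbb E[Rg'(U)]-\mathbb E[U\,Rg(U)]\\
&=\mathbb E\big[Rg'(U)(1-\mathsf DU)\big]-\mathbb E[g(U)\,\mathsf DR]+O(1/n).
\end{aligned}$$
The first term on the last line is $O(1/n)$ by Cauchy–Schwarz, and the second is $O(1/n)$ by (11). Replacing $f(U)$ by $f(X)$ costs at most $\|R\|_2\|X-U\|_2=O(1/n)$. Hence $\mathbb E[Rf(X)]=O(1/n)$.

Apply this with $\tilde X=U$ and use (10) again. For every $2$-Lipschitz function $g$, we get
$$\mathbb E[Xg(X)]=\mathbb E\big[\mathsf D\big(g(X)\big)\big]+O(1/n).\tag{12}$$

**The variance.** Take $g(x)=x$ in (12). By (11), $\mathbb EX^2=1+O(1/n)$.

**The Wasserstein distance.** Let $g$ solve (S) for a $1$-Lipschitz $f$. Then $\mathsf D(g(X))=g'(X)\,\mathsf DX+O(1/n)$. By (12) and (11),
$$\mathbb Ef(X)-\mathbb Ef(Z)=\mathbb E[g'(X)-Xg(X)]=\mathbb E[g'(X)(1-\mathsf DX)]+O(1/n)=O(1/n).$$

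**The Kolmogorov distance.** Let $g$ solve (S) for $f=\mathbf 1_{(-\infty,z]}$. Choose $\delta=O(1/n)$ with $0\le\Delta_iX\le\delta$ for all $i$. The difference $\Delta_i\,g(X)$ is the integral of $g'$ over an interval of length $\Delta_iX$ that has $X$ as an endpoint. On this interval $|xg(x)-Xg(X)|\le\delta(1+|X|)$. So (S) gives, for almost every $x$ in it,
$$g'(x)\ge M-\delta(1+|X|),\qquad\text{where } M=Xg(X)+\mathbf 1\{X\le z-\delta\}-\mathbb P(Z\le z).$$
Integrating, and summing with the positive weights of $\mathsf D$, gives
$$\mathsf D\big(g(X)\big)\ge\big(M-\delta(1+|X|)\big)\,\mathsf DX .$$
Now $|M|\le2$, $\mathsf DX=O(1)$ and $\mathbb E|X|=O(1)$. Thus (11) yields $\mathbb E[\mathsf D(g(X))]\ge\mathbb EM-O(1/n)$. By (12), the terms $\mathbb E[Xg(X)]$ cancel, leaving
$$\mathbb P(X\le z-\delta)\le\mathbb P(Z\le z)+O(1/n).$$
The same argument with an upper bound for $g'$ gives $\mathbb P(X\le z+\delta)\ge\mathbb P(Z\le z)-O(1/n)$. Both bounds are uniform in $z$, and the normal density is bounded. Hence $d_{\rm K}(X,Z)=O(1/n)$. ∎

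**Proof of Theorem 1.** Let $n$ be large. By Lemma 6, $V$ and $W$ are edge-like, and clearly $\Delta_iV\ge0$. Proposition 7 with $(X,\tilde X)=(W,V)$ gives the first two bounds in (i). With $X=V$ it gives (ii).

In particular, $V$ and $W$ have standard deviations $1+O(1/n)$. Dividing by them leaves both variables edge-like, so Proposition 7 applies to the standardized variables too.

Under either normalization, the covariance bound is the case $f(x)=x$. The third bound in (i) follows from the first two, because
$$|\psi(V)-\psi(W)-(V-W)\psi'(W)|\le\tfrac12(V-W)^2 .$$

It remains to consider the finitely many smaller $n$. If $n\ge v_H$, both counts are nonconstant and $Y$ has full support, so the variances are positive. Under either normalization, the variables are centred and their second moments are bounded uniformly on $\mathcal B$. We may assume $f(0)=0$ and $\psi(0)=\psi'(0)=0$, by centring. All the quantities in the theorem are then bounded by a constant, and it suffices to enlarge $C$. ∎

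## References

[BBS] S. Bhamidi, G. Bresler and A. Sly, Mixing time of exponential random graphs, *Ann. Appl. Probab.* 21 (2011), 2146–2170.

[BNN] G. Bresler, D. Nagaraj and E. Nichani, Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs, arXiv:2208.13153.

[CGS] L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.

[FL] X. Fang and S.-H. Liu, Edgeworth expansion by Stein's method, arXiv:2211.04174.

[FLSW] X. Fang, S.-H. Liu, Z. Su and X. Wang, Conditional central limit theorems for exponential random graphs, arXiv:2506.15159.

[FLSZ] X. Fang, S.-H. Liu, Q.-M. Shao and Y.-K. Zhao, Normal approximation for exponential random graphs, arXiv:2404.01666.

[GN] S. Ganguly and K. Nam, Sub-critical exponential random graphs: concentration of measure and some applications, *Trans. Amer. Math. Soc.* 377 (2024), 2261–2296.

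[HN] O. Häggström and K. Nelander, Exact sampling from anti-monotone systems, *Statist. Neerlandica* 52 (1998), 360–380.

[LLL] H.-L. Liu, S.-H. Liu and D. Lu, Fluctuations of subgraph counts in exponential random graphs, arXiv:2610.28078.

[LP] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., American Mathematical Society, 2017.

[M] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics, 1989*, Cambridge University Press, 148–188.

[MZ] J.-S. Miao and Y.-K. Zhao, Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime, arXiv:2611.05318.

[RR] G. Reinert and N. Ross, Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs, arXiv:1712.05736.

[SS] H. Sambale and A. Sinulis, Logarithmic Sobolev inequalities for finite spin systems and applications, arXiv:1807.07765.

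[W] V. Winstein, Quantitative central limit theorems for exponential random graphs, arXiv:2507.10531.
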